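# Pulling back stability without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aougab, Durham and Taylor proved that stability of a subgroup $H\le G$ pulls back under proper actions of $G$ on proper geodesic spaces. We prove a pull-back theorem for finite families of actions on arbitrary geodesic spaces. Neither $G$ nor $H$ need act properly on any of the spaces, the orbits of $H$ need not be Morse, and $H$ need not be hyperbolic. For proper actions we bound the Morse gauge explicitly, and for hyperbolic targets we show that the bound is essentially optimal. Finally, we construct finitely presented groups to which the theorem applies and whose divergence is $n\log n$, or $n^\beta$ for a dense set of $\beta\in(1,2)$. This answers a question of Olshanskii, Osin and Sapir.

## 1. Introduction

Throughout, spaces are geodesic and actions are isometric. The group $G$ is finitely generated, with word length $|\cdot|$ and word metric $d_G$. Paths are rectifiable, and a path $p$ has length $\ell(p)$ and endpoints $p_\pm$. We write $N_R(Y)=\{x: d(x,Y)\le R\}$. An action is *proper* if $\{g: d(x,gx)\le R\}$ is finite for every $R$.

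A *$\kappa$-path*, for $\kappa\ge1$, is a path all of whose subpaths $q$ satisfy $\ell(q)\le\kappa(d(q_-,q_+)+1)$. For a nonempty set $Y$, let $M_Y(\kappa)$ be the supremum of the distance to $Y$ along $\kappa$-paths with endpoints in $Y$. The set $Y$ is *Morse* if this *gauge* is finite for all $\kappa$. By [BH, III.H.1.11], this agrees with the usual definition by quasigeodesics. Morse subgroups are finitely generated and undistorted, and a subgroup is stable if and only if it is Morse and hyperbolic [T, §4].

Put
$$\operatorname{Stab}_R(y,y')=\{g\in G: d(y,gy)\le R,\ d(y',gy')\le R\}.$$
An action is *weakly acylindrical along $Y$* if for each $R$ there is $D$ such that $\operatorname{Stab}_R(y,y')$ is finite whenever $y,y'\in Y$ and $d(y,y')\ge D$ (see [S, AM]).

### Previous results

* **Proper actions.** Aougab–Durham–Taylor [ADT, Theorem 1.1] proved that if $G$ acts properly on a proper space $X$ and the orbit map is a stable embedding of $H$, then $H$ is stable in $G$. Cashen–Mackay [CM, Theorem 2.2] extended the underlying recurrence criterion to all Morse sets. With it, the same proof handles Morse orbits of proper actions.
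* **Hyperbolic targets.** Abbott–Manning [AM] proved that $H$ is stable if $X$ is hyperbolic, $H$ quasi-isometrically embeds in $X$, and the action is acylindrical along $Hx$. They use the method of Sisto [S], who proved that hyperbolically embedded subgroups are Morse.
* **Cyclic subgroups.** Ding–Yang [DY] treat WPD elements with Morse orbits in general spaces. They prove a strengthened recurrence lemma and, under a contraction hypothesis on the orbit, sublinear contraction in the word metric.
* **Intersections.** Let $\Lambda$ be a Morse subgroup of $\Gamma$, and let $G\le\Gamma$. Then $\Lambda\cap G$ is Morse in $G$ if $G$ is undistorted [T, §4], or if $\Lambda$ is stable and contained in $G$ [ADT, Theorem 1.6].

### New results

Let $G$ act on $X$, let $H\le G$, and let $Y\subset X$ be $H$-invariant. We say that $Y$ has *finite overlap at scale $R$* if there is $D$ with the following property: for any $y,y'\in Y$ with $d(y,y')\ge D$, only finitely many cosets $gH$ satisfy $y,y'\in N_R(gY)$. No uniform bound on the number of cosets is required. We say that $Y$ has *finite overlap* if this holds at every scale.

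**Theorem A.** *Let $G$ act on geodesic spaces $X_1,\dots,X_k$, and let $H\le G$. Let $Y_i\subset X_i$ be $H$-invariant Morse sets, and let $x_i\in Y_i$. Suppose that*

1. *each $Y_i$ has finite overlap;*
2. *there is $K\ge1$ such that $|h|\le K\sum_i d(x_i,hx_i)+K$ for all $h\in H$.*

*Then $H$ is Morse in $G$. If $H$ is hyperbolic, it is stable in $G$.*

The sets $Y_i$ may be much larger than the orbits of $H$. Condition (2) concerns only the orbit in the product $\prod X_i$, which is usually not Morse. For a single Morse orbit, we can say exactly what condition (1) means.

**Theorem B.** *Let $G$ act on a geodesic space $X$. Suppose that $H\le G$ acts properly, with Morse orbit $Y=Hx$. The following are equivalent.*

* (a) *The action of $G$ is weakly acylindrical along $Y$.*
* (b) *The weak acylindricity condition holds for the single value $R=12M_Y(2)+2$.*
* (c) *$Y$ has finite overlap.*
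* (d) *For all $R,C\ge1$ there is $B$ such that every edge path $g_0,\dots,g_n$ in $G$ with $g_0x,g_nx\in N_R(Y)$ and $B\le n\le C\,d(g_0x,g_nx)$ meets $N_B(H)$.*

*These conditions imply that $H$ is Morse in $G$. If the orbit map is a stable embedding of $H$, they imply that $H$ is stable in $G$.*

A stable embedding is proper and has Morse image, and a proper action of $G$ satisfies (a). So Theorem B contains the main theorem of [ADT], with both properness hypotheses removed. It also contains the theorem of [AM], with the hyperbolicity of $X$ removed. In view of [DY], we claim no novelty for the implication "(a) implies Morse" when $H$ is cyclic.

The first two parts of the next result use the additional freedom in Theorem A.

**Corollary C.**

1. *Let $\Lambda$ be a Morse subgroup of a finitely generated group $\Gamma$. Let $G\le\Gamma$ be finitely generated, with arbitrary distortion. If $\Lambda\cap G$ is finitely generated and undistorted in $\Lambda$, then it is Morse in $G$.*
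2. *Let $G$ be a finitely generated subgroup of a mapping class group. Let $W_1,\dots,W_k$ be connected proper essential subsurfaces, with annuli allowed and pairs of pants excluded. Suppose that $H$ is finitely generated, has finite index in each $\operatorname{Stab}_G(W_i)$, and embeds quasi-isometrically by an orbit map in the product of curve graphs $\prod\mathcal C(W_i)$. Then $H$ is Morse in $G$.*
3. *Suppose that $G$ acts acylindrically on a geodesic space. If the orbit map restricts to a quasi-isometric embedding with Morse image on a subset $A\subset G$, then $A$ is Morse in $G$.*

The hypothesis on $\Lambda\cap G$ in (1) is automatic if, for example, $\Lambda$ is virtually abelian. Part (2) applies to any group of multitwists about disjoint curves $\alpha_1,\dots,\alpha_k$ that has finite index in each $\operatorname{Stab}_G(\alpha_i)$.

In the original setting of proper actions, the proof gives explicit bounds.

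**Theorem D.** *Let $G$ act properly on $X$, and let $Y=Hx$ be Morse. Put $\Delta(R)=\max\{|g|: d(x,gx)\le R\}$. There is $C$ such that the following hold.*

1. *$M_H(\kappa)\le C\kappa\,\big(1+\Delta(M_Y(C\kappa)+C)\big)$.*
2. *If $X$ is hyperbolic, then $M_H(\kappa)\le C\kappa\,\big(1+\Delta(C\log\kappa+C)\big)$.*
3. *If $G$ is normal in a hyperbolic group $\Gamma$, $X$ is a Cayley graph of $\Gamma$, $x=1$, and $H$ is infinite, then for all large $\kappa$,*
$$M_H(\kappa)\ge C^{-1}\Delta(C^{-1}\log\kappa)-C\kappa .$$

Thus (2) is optimal up to constants and terms or factors linear in $\kappa$.

Our last result shows that pulling back need not produce quadratic divergence, even when $G$ is finitely presented and $X$ is a tree. The symbol $\asymp$ denotes equality up to multiplicative constants, for large $n$.

**Theorem E.** *Let $P$ be finitely presented, and let $a\in P$ satisfy $|a^n|_P\asymp\omega(n)$, where $\omega$ is nondecreasing and unbounded. Put*
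$$G=\big\langle\, (P*\langle c\rangle)\times\langle b\rangle,\ t\ \big|\ [t,ab]=1\,\big\rangle .$$
*Then $H=\langle ct\rangle$ satisfies the conditions of Theorem B for the action on the Bass–Serre tree. The group $G$ is finitely presented and acylindrically hyperbolic, and its divergence is $\asymp n\,\omega(n)$.*

The group $P=BS(1,2)$ gives divergence $n\log n$, and the Heisenberg group gives $n^{3/2}$. Snowflake groups provide $\omega(n)=n^\alpha$ for a dense set of $\alpha\in(0,1)$; see [BT, proof of Corollary 2.10].

Olshanskii–Osin–Sapir [OOS, Problem 7.10] asked whether a finitely presented group can have divergence strictly between linear and quadratic. Theorem E shows that it can. The closest earlier result I know is that of Brady–Tran [BT]. They realized these functions as the divergence of a single periodic geodesic, in groups whose own divergence is quadratic.

## 2. Paths that avoid a Morse set

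Let $\lambda\ge1$. Call a radius $R$ *$\lambda$-slow* for $Y$ if every path $p$ disjoint from $N_R(Y)$ satisfies
$$d(p_-,p_+)\le \ell(p)/\lambda+2d(p_-,Y)+2d(p_+,Y).\tag{2.1}$$
An estimate of this kind is derived in [ADT, Lemma 3.3] from the sublinear contraction theorem of [ACGH]. The following direct argument gives an explicit radius.

**Lemma 2.1.** *If $Y$ is Morse, then $M_Y(\lambda)$ is $\lambda$-slow.*

*Proof.* Let $p$ avoid $N_{M_Y(\lambda)}(Y)$. Choose $y_\pm\in Y$, and put $s=d(p_-,y_-)+d(p_+,y_+)$. Subdivide the path
$$\hat p=[y_-,p_-]\cdot p\cdot[p_+,y_+]$$
at points $v_0=y_-,v_1,\dots,v_n=y_+$ into pieces of length at most $1/2$, each lying in one of the three parts.

A *route* is a path from $v_0$ to $v_n$ made of two kinds of moves:

* a *walk* from $v_i$ to $v_{i+1}$ along $\hat p$;
* a *jump* from $v_i$ to $v_j$, for $j>i$, along a fixed geodesic.

The *cost* of a subpath of a route is its walking length plus $\lambda$ times its jumping length. There are finitely many routes. Let $q$ be one of least cost.

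We claim that $q$ is a $\lambda$-path. Let $q'$ be a nontrivial subpath. Let $\alpha q'\beta$ be the smallest subpath containing it that consists of whole moves. The path $\alpha$ either is part of a jump or has length at most $1/2$. In both cases $\operatorname{cost}(\alpha)\ge\lambda\ell(\alpha)-\lambda/2$, and the same holds for $\beta$. Replacing $\alpha q'\beta$ by one jump cannot lower the cost, so
$$\operatorname{cost}(\alpha q'\beta)\le\lambda\big(\ell(\alpha)+d(q'_-,q'_+)+\ell(\beta)\big).$$
Hence $\ell(q')\le\operatorname{cost}(q')\le\lambda(d(q'_-,q'_+)+1)$, which proves the claim.

It follows that $q\subset N_{M_Y(\lambda)}(Y)$, so $q$ walks along no piece of $p$. Its walking length $w$ is therefore at most $s$. Its cost is at most $\ell(\hat p)=\ell(p)+s$. Thus
$$d(y_-,y_+)\le\ell(q)\le w+\frac{\ell(p)+s-w}{\lambda}\le\frac{\ell(p)}\lambda+s .$$
So $d(p_-,p_+)\le\ell(p)/\lambda+2s$. Now take the infimum over $y_\pm$. ∎

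**Lemma 2.2.** *If $X$ is hyperbolic and $Y$ is Morse, there is $C$ such that $C\log\lambda+C$ is $\lambda$-slow for all $\lambda\ge1$.*

*Proof.* There is $c\ge1$, depending only on $X$, with two standard properties.

* If nearest points to $u$ and $v$ on a geodesic $\gamma$ are more than $c$ apart, then $[u,v]$ meets $N_c(\gamma)$.
* For $l\ge1$, a path of length at most $l$ from $u$ to $v$ passes within $c\log l+c$ of every point of $[u,v]$ [BH, III.H.1.6].

Put $R=M_Y(1)+2c+c\log(c\lambda)$, and let $p$ avoid $N_R(Y)$. Choose $y_\pm\in Y$ with $d(p_\pm,y_\pm)\le d(p_\pm,Y)+1$. The geodesic $\gamma=[y_-,y_+]$ lies in $N_{M_Y(1)}(Y)$.

Cut $p$ into at most $\ell(p)/(c\lambda)+1$ pieces of length at most $c\lambda$. Choose a nearest point on $\gamma$ to each endpoint of a piece. Consecutive nearest points are at most $c$ apart, since otherwise the corresponding piece would meet $N_R(Y)$. Hence
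$$d(p_-,p_+)\le\ell(p)/\lambda+c+2+d(p_-,Y)+d(p_+,Y).$$
This gives (2.1), because $d(p_-,Y)+d(p_+,Y)>4c\ge c+2$. ∎

## 3. Proof of Theorem A

Let $G$ act on $X$, and fix $x\in X$. Choose $L\ge1$ with $d(x,sx)\le L$ for every generator $s$, so that the orbit map is $L$-Lipschitz.

Let $A\subset G$ be nonempty, and let $Ax\subset Y\subset X$. Call $(A,Y)$ *separated* if for every $R$ there is $D>0$ such that for every $T$ there is $B$ for which, for all $u,v\in G$,
$$ux,vx\in N_R(Y),\quad d(ux,vx)\ge D,\quad d_G(u,v)\le T\quad\Longrightarrow\quad d_G(u,A)\le B.\tag{3.1}$$
The next lemma adapts the counting of "bridges" in [S, §3]. Counting cosets instead of elements removes the need for $H$ to act properly.

**Lemma 3.1.** *If $Y\ni x$ is $H$-invariant and has finite overlap, then $(H,Y)$ is separated.*

*Proof.* Given $R$, let $D'$ be the finite overlap constant at scale $2R+1$, and put $D=D'+2R+2$. For $w\in G$ with $d(x,wx)\ge D$, set
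$$U_w=\{u\in G: ux,\ uwx\in N_R(Y)\}.$$
Suppose that $u_0\in U_w$. Choose $y,y'\in Y$ within $R+1$ of $u_0x$ and $u_0wx$ respectively. Then $d(y,y')\ge D'$.

For any $u\in U_w$, the points $u_0x$ and $u_0wx$ lie in $N_R(u_0u^{-1}Y)$. Hence $y,y'\in N_{2R+1}(u_0u^{-1}Y)$. So only finitely many cosets $u_0u^{-1}H$ occur, and $U_w$ lies in finitely many right cosets of $H$. The function $d_G(\cdot,H)$ is constant on each right coset, so it is bounded on $U_w$.

In (3.1), the element $w=u^{-1}v$ lies in the finite ball of radius $T$, and $u\in U_w$. Taking the maximum over these $w$ gives $B$. ∎

The main estimate says that a path in $G$ far from $A$ makes arbitrarily slow progress along $Y$.

**Proposition 3.2.** *Let $Y$ be Morse and $(A,Y)$ separated. For every $\varepsilon\in(0,1]$ there are $B,E\ge0$ such that every edge path $g_0,\dots,g_n$ whose vertices lie outside $N_B(A)$ satisfies*
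$$d(g_0x,g_nx)\le\varepsilon n+E+2d(g_0x,Y)+2d(g_nx,Y).\tag{3.2}$$

*Proof.* Choose constants in the following order.

* Let $R_0$ be $(2L/\varepsilon)$-slow for $Y$. Put $R=R_0+L$ and $F=4R+6L$.
* Let $D$ be the separation constant for $R$.
* Put $T=\lceil2(D+F)/\varepsilon\rceil$, and let $B$ be given by (3.1).

Write $z_j=g_jx$, and call the index $j$ *near* if $z_j\in N_R(Y)$. A broken geodesic through consecutive points $z_j$ with no near index avoids $N_{R_0}(Y)$. In particular, if no index is near, then (2.1) gives (3.2) with $E=0$.

More generally, if $i\le j$ and no index strictly between them is near, then
$$d(z_i,z_j)\le\tfrac\varepsilon2(j-i)+2d(z_i,Y)+2d(z_j,Y)+6L.\tag{3.3}$$
This is clear if $j\le i+1$. Otherwise, apply (2.1) to the broken geodesic from $z_{i+1}$ to $z_{j-1}$.

Now suppose that near indices exist. Divide $\{0,\dots,n\}$ into at most $n/T+1$ blocks of at most $T$ consecutive integers. Let $m$ be the number of blocks containing a near index. In each of these blocks, mark the first and the last near index.

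The two marked indices of a block give points of $X$ less than $D$ apart. Otherwise (3.1) would put a vertex of the path in $N_B(A)$. The rest of $[0,n]$ consists of $m+1$ intervals, possibly degenerate, to which (3.3) applies. Their endpoints are near, except possibly $0$ and $n$. Summing gives
$$d(z_0,z_n)\le mD+\tfrac\varepsilon2n+(m+1)F+2d(z_0,Y)+2d(z_n,Y).$$
Since $m(D+F)\le\frac\varepsilon2n+D+F$, we obtain (3.2) with $E=D+2F$. ∎

**Proposition 3.3.** *Let $G$ act on $X_1,\dots,X_k$, with $L$-Lipschitz orbit maps based at $x_1,\dots,x_k$. Suppose that each $Y_i\subset X_i$ is Morse, that each $(A,Y_i)$ is separated, and that for some $K\ge1$,*
$$d_G(a,a')\le K\sum_i d(ax_i,a'x_i)+K\qquad(a,a'\in A).$$
*Then $A$ is Morse. More precisely, if $B$ and $E$ satisfy Proposition 3.2 for all $i$ with $\varepsilon=1/(2Kk\kappa)$, then*
$$M_A(\kappa)\le C\kappa(B+E+1),\tag{3.4}$$
*where $C$ depends only on $K$, $k$ and $L$.*

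*Proof.* Put $B'=\lceil B\rceil+1$. Let $q$ be a $\kappa$-path in the Cayley graph with endpoints in $A$. Let $q'$ be the closure of a maximal subpath outside $N_{B'}(A)$. Its endpoints are at the integer distance $B'$ from $A$, so they are vertices. The image of $q'$ therefore contains an edge path $g_0,\dots,g_n$ with the same endpoints and with $n\le\ell(q')$. This edge path lies outside $N_B(A)$.

Choose $a,a'\in A$ at distance $B'$ from $g_0,g_n$ respectively. Since $ax_i,a'x_i\in Y_i$, inequality (3.2) gives
$$d(ax_i,a'x_i)\le\varepsilon\,\ell(q')+E+6LB'$$
for each $i$. Therefore
$$\ell(q')\le\kappa\big(d_G(g_0,g_n)+1\big)\le\tfrac12\ell(q')+\kappa\big(2B'+K+1+Kk(E+6LB')\big).$$
This bounds $\ell(q')$. Every point of $q'$ is within $B'+\ell(q')/2$ of $A$, so (3.4) follows. ∎

Theorem A follows from Lemma 3.1 and Proposition 3.3 with $A=H$. ∎

**Remark.** Neither hypothesis of Theorem A can be omitted. For (1), let $\mathbb Z^2$ act on $\mathbb R$ through its first factor $H$.

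For (2), let $\Gamma$ be the fundamental group of a closed fibred hyperbolic $3$-manifold. Let $G$ be the fibre subgroup, and let $\Lambda\not\le G$ be a quasiconvex free subgroup of rank two. Take $Y=\Lambda$ in a Cayley graph of $\Gamma$, and $H=\Lambda\cap G$. Then (1) holds, as in the proof of Corollary C(1) below. But $H$ is the kernel of a nontrivial homomorphism $\Lambda\to\mathbb Z$. It is not finitely generated, so it is not Morse.

## 4. Proofs of Theorem B and Corollary C

**Lemma 4.1.** *Let $Y$ be an $H$-invariant Morse set, and put $\rho=M_Y(2)$. If $Y$ has finite overlap at scale $6\rho+1$, then it has finite overlap.*

*Proof.* It suffices to treat scales $R\ge\rho$. By Lemma 2.1 and continuity, a geodesic $\sigma$ whose interior avoids $N_\rho(Y)$ satisfies
$$\ell(\sigma)\le4d(\sigma_-,Y)+4d(\sigma_+,Y).$$
Let $\gamma$ be a geodesic with endpoints in $N_R(Y)$. A component of $\gamma\setminus N_\rho(Y)$ has length at most $8R$ if it contains an endpoint of $\gamma$, and at most $8\rho$ otherwise. So every point of $\gamma$ more than $8R$ from both endpoints lies in $N_{5\rho}(Y)$. The same holds for each translate $gY$.

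Let $D_1$ be the finite overlap constant at scale $6\rho+1$. Let $y,y'\in Y$ satisfy $d(y,y')\ge D_1+16R+2\rho+4$. The geodesic $[y,y']$ lies in $N_\rho(Y)$. Take its two points at distance $8R+1$ from its ends, and choose $y_1,y_1'\in Y$ within $\rho+1$ of them. Then $d(y_1,y_1')\ge D_1$.

If $y,y'\in N_R(gY)$, then $y_1,y_1'\in N_{6\rho+1}(gY)$. This happens for only finitely many cosets $gH$. ∎

*Proof of Theorem B.* The orbit $Y$ is quasiconvex and $H$ acts properly. By the Švarc–Milnor argument, $H$ is finitely generated and its orbit map is a quasi-isometric embedding. In particular there is $K\ge1$ with
$$|h|\le K\,d(x,hx)+K\qquad(h\in H).\tag{4.1}$$
Properness of the action of $H$ also shows that distances to translates of $Y$ are attained.

(a)⇒(b) is immediate.

(b)⇒(c). Put $R=6M_Y(2)+1$. By Lemma 4.1 it suffices to check finite overlap at scale $R$. After translating by $H$, it suffices to consider pairs $x,hx$ for which $\operatorname{Stab}_{2R}(x,hx)$ is finite.

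Suppose that $x,hx\in N_R(gY)$. We can choose the representative $g$ of $gH$, and an element $f\in H$, so that
$$d(x,gx)\le R,\qquad d(hx,gfx)\le R.$$
Then $d(x,fx)\le d(x,hx)+2R$, so there are finitely many possibilities for $f$. If $g$ and $g'$ correspond to the same $f$, then $g'g^{-1}\in\operatorname{Stab}_{2R}(x,hx)$. Hence there are finitely many cosets $gH$.

(c)⇒(d). Apply Lemma 3.1 and Proposition 3.2 with $\varepsilon=1/(2C)$. A path as in (d) that avoids $N_B(H)$ satisfies $n/C\le n/(2C)+E+4R$. This is impossible once $B$ is enlarged to exceed $2C(E+4R)$.

(d)⇒(a). Given $R\ge1$, take $B$ from (d) with $C=2K$. Let $h\in H$ satisfy $d(x,hx)\ge\max\{1,LB\}$. Then $B\le|h|\le2K\,d(x,hx)$.

For $g\in\operatorname{Stab}_R(x,hx)$, condition (d) applies to a word geodesic from $g$ to $gh$. Hence $g=h'v$ with $h'\in H$ and $|v|\le B+|h|$. Moreover $d(x,h'x)\le R+L|v|$. There are finitely many such $v$ and $h'$, so $\operatorname{Stab}_R(x,hx)$ is finite. Translating by $H$ gives (a).

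Finally, (c), (4.1) and Theorem A show that $H$ is Morse. If the orbit map is a stable embedding, then $H$ is hyperbolic [DT, §3], and hence stable. ∎

*Proof of Corollary C.* (1) Let $X$ be a Cayley graph of $\Gamma$. Put $Y=\Lambda$, $x=1$ and $H=\Lambda\cap G$. The map $gH\mapsto g\Lambda$ is injective on $G/H$, and only finitely many cosets of $\Lambda$ meet any ball. So $Y$ has finite overlap. Since $H$ is undistorted in $\Lambda$ and $\Lambda$ is undistorted in $\Gamma$, there are constants with $|h|_G\le C_1|h|_H\le C_2|h|_\Gamma$ on $H$. Theorem A applies.

(2) We use the following result of Bestvina–Bromberg–Fujiwara [BBF, Theorems A and B, and §5]. The mapping class group has a finite-index subgroup $\Gamma_0$ that acts, for each $i$, on a hyperbolic space $X_i$. This space contains isometrically embedded copies of the graphs $\mathcal C(gW_i)$, for $g\in\Gamma_0$, permuted equivariantly. Nearest-point projections between distinct copies have uniformly bounded diameter.

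Replacing $G$ and $H$ by their intersections with $\Gamma_0$ affects neither the hypotheses nor the conclusion. The set $Y_i=\mathcal C(W_i)$ is $H$-invariant and quasiconvex, hence Morse. By the projection bound, if $gW_i\ne W_i$ then the diameter of $Y_i\cap N_R(gY_i)$ is bounded in terms of $R$. The elements $g\in G$ with $gW_i=W_i$ form finitely many cosets of $H$. So $Y_i$ has finite overlap. Condition (2) of Theorem A holds by assumption.

(3) Put $Y=Ax$, and choose $K\ge1$ with $d_G(a,a')\le Kd(ax,a'x)+K$ on $A$. By Proposition 3.3 it suffices to show that $(A,Y)$ is separated. Given $R$, choose $D>0$ so that $\operatorname{Stab}_{2R+2}(y,y')$ is finite whenever $d(y,y')\ge D$.

Let $u,v$ satisfy the hypotheses of (3.1). Choose $a,a'\in A$ with $d(ux,ax)\le R+1$ and $d(vx,a'x)\le R+1$. The elements $w=u^{-1}v$ and $f=a^{-1}a'$ satisfy $|w|\le T$ and $|f|\le K(LT+2R+2)+K$, so they range over finite sets. The element $g=a^{-1}u$ satisfies
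$$d(gx,x)\le R+1,\qquad d(gwx,fx)\le R+1.$$
For fixed $w$ and $f$, any two such elements $g,g'$ have $g^{-1}g'\in\operatorname{Stab}_{2R+2}(x,wx)$, which is finite. So $g$ ranges over a finite set, and $d_G(u,A)\le|g|$ is bounded. ∎

## 5. Proof of Theorem D

*Parts (1) and (2).* Inequality (4.1) holds as before. Put $\varepsilon=1/(2K\kappa)$, and let $R_0$ be $(4KL\kappa)$-slow for $Y$. If $gx\in N_{R_0+L}(Y)$, then $d_G(g,H)\le\Delta(R_0+L)$.

So if we take $B=\Delta(R_0+L)$ in the proof of Proposition 3.2, there are no near indices, and (3.2) holds with $E=0$. By (3.4),
$$M_H(\kappa)\le C\kappa\big(1+\Delta(R_0+L)\big).$$
Now choose $R_0$ by Lemma 2.1 for part (1), and by Lemma 2.2 for part (2).

*Part (3).* Since $G$ is normal, there is $\mu\ge2$ such that conjugation by any generator of $\Gamma$, or by its inverse, is $\mu$-Lipschitz on $(G,d_G)$. The infinite quasiconvex subgroup $H$ contains an element $h$ of infinite order. Cyclic subgroups of $\Gamma$ are undistorted, so there is $0<\tau\le|h|$ with $|h^n|\ge\tau n$ for all $n\ge0$.

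Fix an integer $R\ge1$. Choose $u\in G$ with $|u|_\Gamma\le R$ and $|u|=\Delta(R)$, and put $m=d_G(u,H)$. A point of $H$ nearest to $u$ has $\Gamma$-length at most $R+Lm$. By (4.1), $\Delta(R)\le m+K(R+Lm)+K$. Therefore
$$m\ge\frac{\Delta(R)}{1+KL}-R-1.$$

The points $u,hu,\dots,h^nu$ are all at distance $m$ from $H$. Consecutive ones are at distance $|u^{-1}hu|\le l$, where $l=|h|\mu^R$. Join them by word geodesics. The resulting path has length at most $nl$ and stays at distance at least $m-l$ from $H$. Its endpoints are at least $\tau n-2|u|$ apart.

Put $\lambda=2l/\tau$. If $M_H(\lambda)<m-l$, then Lemma 2.1, applied in the Cayley graph of $G$, gives
$$\tau n-2|u|\le\tau n/2+4m$$
for all $n$. This is absurd. Hence
$$M_H\big(2|h|\mu^R/\tau\big)\ge\frac{\Delta(R)}{1+KL}-R-1-|h|\mu^R .$$
For large $\kappa$, take the largest $R$ with $2|h|\mu^R/\tau\le\kappa$. This gives (3). ∎

For example, apply the Rips construction [R] to a finitely presented group with unsolvable word problem. It gives a finitely generated normal subgroup $G$ of a hyperbolic group, with unsolvable membership problem. Then $\Delta$ has no computable upper bound. Every infinite cyclic subgroup of $G$ is stable, but by (3) none has a gauge with a computable upper bound.

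## 6. Proof of Theorem E

We use the definition of divergence from [DMS]. For $g,g',o\in G$, put $r=d_G(o,\{g,g'\})$. Consider the least length of a path from $g$ to $g'$ avoiding the open ball of radius $r/2-2$ about $o$. Then $\operatorname{Div}(n)$ is the supremum of these lengths over all triples with $d_G(g,g')\le n$. The proof below gives the same result for balls of radius $r/2$.

Two ideas come from [BT]: writing a distorted element as a quotient of two commuting undistorted elements, and building detours from "combs". The new feature is that conjugation by high powers of one undistorted element stretches *every* generator only sublinearly.

Put $V=(P*\langle c\rangle)\times\langle b\rangle$, $z=ab$ and $h=ct$. Then $G$ is the HNN extension of $V$ in which $t$ centralizes $\langle z\rangle$, so it is finitely presented. Choose a finite generating set $S_P$ of $P$ containing $a$, and generate $G$ by $S_P\cup\{c,z,t\}$. We use three $1$-Lipschitz homomorphisms:

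* $\psi:G\to\mathbb Z$ sends $b$ and $z$ to $1$, and kills $P$, $c$ and $t$;
* $\theta:G\to\mathbb Z$ sends $t$ to $1$, and kills $V$;
* $\pi:G\to P*\langle c\rangle$ is the retraction killing $b$ and $t$, so that $\pi(z)=a$.

**The action on the tree.** The element $h$ translates by one along an axis $\alpha$ with vertices $h^iV$. The edge from $h^{i-1}V$ to $h^iV$ is $e_i=h^{i-1}c\langle z\rangle$. So $H=\langle h\rangle$ acts properly, and its orbit $Y=\{h^iV\}$ is Morse.

The stabilizers of $e_0$ and $e_1$ are $\langle z\rangle$ and $c\langle z\rangle c^{-1}$. They intersect trivially, because $\pi$ is injective on $\langle z\rangle$ and $\langle a\rangle\cap c\langle a\rangle c^{-1}=1$. Hence every oriented segment of $\alpha$ consisting of two edges has trivial stabilizer.

Let $y,y'\in Y$ with $d(y,y')\ge2R+4$. Choose such a segment $\sigma\subset[y,y']$ at distance at least $R$ from both ends. If $y,y'\in N_R(gY)$, then $g^{-1}\sigma\subset\alpha$. There are two $H$-orbits of oriented two-edge segments in $\alpha$, so there are at most two possible cosets $gH$.

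Thus $Y$ has finite overlap. By Theorem B, $h$ is a loxodromic WPD element. Since $G$ is not virtually cyclic, it is acylindrically hyperbolic [O, Theorem 1.2].

**Upper bound.** We may take $o=1$. Let $g=g_0,\dots,g_l=g'$ be a geodesic with $l\le n$, and let $\mathcal B$ be the open ball of radius $r/2$ about $1$. If $r\ge n$, this geodesic avoids $\mathcal B$. So assume that $r<n$. Then $|g_j|\le2n$ for all $j$. Put $m=3n$.

The line through the points $gz^k$, for $k\in\mathbb Z$, is a geodesic, as $\psi$ shows. At least one of its two rays from $g$ avoids $\mathcal B$. Indeed, points of $\mathcal B$ on opposite rays would each be more than $r/2$ from $g$, and hence more than $r$ apart. So we can join $g$ to one of $gz^{\pm m}$ outside $\mathcal B$.

If we arrive at $gz^{-m}$, continue along the path
$$gz^{-m}\longrightarrow gz^{-m}t^m\longrightarrow gz^mt^m\longrightarrow gz^m,$$
labelled $t^mz^{2m}t^{-m}$. At each point of this path, $|\psi|\ge n$ or $|\theta|\ge n$, so it avoids $\mathcal B$. Thus $g$ is joined to $gz^m$ outside $\mathcal B$ by a path of length at most $5m$. The same holds for $g'$.

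It remains to join $g_jz^m$ to $g_{j+1}z^m$. Put $s=g_j^{-1}g_{j+1}$. Then
$$z^{-m}sz^m=\begin{cases}s&\text{if }s\in\{z,t\}^{\pm1},\\ a^{-m}sa^m&\text{otherwise.}\end{cases}$$
In the first case, use a single edge. In the second, use a word in $S_P\cup\{c\}$ of length at most $2|a^m|_P+1$, along which $\psi$ is constant. In both cases $\psi\ge m-2n=n$ along the connecting path, so it avoids $\mathcal B$. Altogether,
$$\operatorname{Div}(n)\le30n+n\big(2|a^{3n}|_P+1\big)=O(n\,\omega(n)).$$

**Lower bound.** Take $g=h^{-n}$, $g'=h^n$ and $o=1$, with $n$ large. Then $d_G(g,g')\le4n$, and $\theta$ shows that $r\ge n$. Consider an edge path from $g$ to $g'$ avoiding the open ball of radius $n/2-2$ about $1$.

Its image in the tree crosses each $e_i$ with $-n<i\le n$, and the first crossings occur in order. The Cayley graph edges over $e_i$ go from $h^{i-1}cz^k$ to $h^iz^k$, for $k\in\mathbb Z$. So the first crossing of $e_i$ ends at a vertex $p_i=h^iz^{k_i}$.

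For $0\le i\le n/8$ we have $n/2-2\le|p_i|\le2i+|k_i|$, and so $|k_i|\ge n/4-2$. Applying $\pi$ gives
$$d_G(p_i,p_{i+1})\ \ge\ \big|a^{-k_i}c\,a^{k_{i+1}}\big|_{P*\langle c\rangle}\ \ge\ |a^{k_i}|_P .$$
The function $k\mapsto|a^k|_P$ is subadditive and comparable to the nondecreasing function $\omega$. Hence the right-hand side is at least $\delta\,\omega(n)$, for a constant $\delta>0$. Summing over $i$ gives
$$\operatorname{Div}(4n)\ge\delta\, n\,\omega(n)/8 .$$
Since $\operatorname{Div}$ is nondecreasing and $\omega(2n)=O(\omega(n))$, we conclude that $\operatorname{Div}(n)\asymp n\,\omega(n)$. ∎

## References

[ACGH] G. Arzhantseva, C. Cashen, D. Gruber, D. Hume, *Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction*, Doc. Math. 22 (2017).

[ADT] T. Aougab, M. G. Durham, S. J. Taylor, *Pulling back stability with applications to Out($F_n$) and relatively hyperbolic groups*, J. London Math. Soc. 96 (2017); arXiv:1609.06698.

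[AM] C. Abbott, J. Manning, *Acylindrically hyperbolic groups and their quasi-isometrically embedded subgroups*, arXiv:2105.02333.

[BBF] M. Bestvina, K. Bromberg, K. Fujiwara, *Constructing group actions on quasi-trees and applications to mapping class groups*, Publ. Math. IHÉS 122 (2015).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BT] N. Brady, H. C. Tran, *Divergence of finitely presented groups*, Groups Geom. Dyn. 15 (2021), 1331–1361.

[CM] C. Cashen, J. Mackay, *A metrizable topology on the contracting boundary of a group*, arXiv:1703.01482.

[DMS] C. Druţu, S. Mozes, M. Sapir, *Divergence in lattices in semisimple Lie groups and graphs of groups*, Trans. Amer. Math. Soc. 362 (2010).

[DT] M. G. Durham, S. J. Taylor, *Convex cocompactness and stability in mapping class groups*, Algebr. Geom. Topol. 15 (2015).

[DY] L. Ding, W. Yang, *Sublinear projection tracking in acylindrically hyperbolic groups*, arXiv:2607.25555.

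[O] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).

[OOS] A. Yu. Olshanskii, D. Osin, M. Sapir, *Lacunary hyperbolic groups*, Geom. Topol. 13 (2009); numbering as in arXiv:math/0701365.

[R] E. Rips, *Subgroups of small cancellation groups*, Bull. London Math. Soc. 14 (1982).

[S] A. Sisto, *Quasi-convexity of hyperbolically embedded subgroups*, Math. Z. 283 (2016); arXiv:1310.7753.

[T] H. C. Tran, *On strongly quasiconvex subgroups*, Geom. Topol. 23 (2019); arXiv:1707.05581.
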